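\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\HH{\mathcal{H}}
\def\KG{\operatorname{KG}}
\def\SG{\operatorname{SG}}

\begin{document}

\title{Local colorings of complements of line graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daneshpajouh, Meunier, and Mizrahi proved that the local chromatic number of the complement of a line graph equals its chromatic number. We prove this theorem in a few lines, by merging all surplus colors into one and then coloring a single independent set greedily. The proof uses no lemma, no induction, and no minimal choice of the total number of colors. It also shows that the equality holds in every graph having a vertex whose non-neighbors induce a bipartite graph.
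\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
The {\em local chromatic number} of a graph $G$ was defined by Paul Erd\H{o}s et al.~\cite{EFHKRS} as
$$\psi(G)=\min_c\max_{v\in V(G)}|c(N[v])|,$$
where $c$ ranges over the proper colorings of $G$, with any number of colors, and $N[v]$ consists of $v$ and its neighbors. We always have $\psi(G)\leq\chi(G)$, but there are graphs with $\psi(G)=3$ and arbitrarily large chromatic number~\cite{EFHKRS}. Hamid Reza Daneshpajouh, Fr\'ed\'eric Meunier, and Guilhem Mizrahi~\cite[Theorem 1]{DMM} found a large class of graphs in which no such gap occurs.

\begin{theorem}[Daneshpajouh, Meunier, and Mizrahi]\label{thm:loc}
Every complement $G$ of a line graph satisfies $\psi(G)=\chi(G)$.
\end{theorem}

The case of the Schrijver graph $\SG(n,2)$ had been settled earlier by G\'abor Simonyi and G\'abor Tardos~\cite[Proposition 4]{ST}, with a counting argument. We know of two proofs of the full theorem. The original one describes the color classes as stars and triangles, takes a coloring that attains $\psi(G)$ with as few colors as possible, and goes through several cases with the help of two lemmas on rearranging stars. The second is due to Inon Attias and Ishay Haviv~\cite[Section 3]{AH}, who prove the stronger result that the local orthogonality dimension of $G$ over the reals equals $\chi(G)$. Their proof is an induction with three cases, applied to a representation of minimum dimension.

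\subsection*{Merging colors}
The aim of this note is a direct proof of Theorem~\ref{thm:loc}, given in Section~\ref{sec:loc}. Both earlier proofs modify a coloring, or a representation, under the constraint that it remain locally optimal. We drop this constraint and merge all the surplus colors at once. The resulting coloring need not be proper, but no neighborhood has gained colors, and one independent set meets all the conflicts. This set can then be colored greedily.

Two ingredients are borrowed. Covering the non-neighbors of an edge by the stars at its two endpoints is the idea behind~\cite[Theorem 4]{DMM}, and these two stars also appear in~\cite[Section 3]{AH}. The greedy step is the classical argument showing that, in a proper coloring with $\chi(G)$ colors, each class has a vertex adjacent to all other classes.

\subsection*{Beyond line graphs}
Our proof looks at the non-neighbors of one vertex only, and it extends as follows.

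\begin{theorem}\label{thm:gen}
Let $r\geq 2$ be an integer. If a graph $G$ has a vertex whose non-neighbors induce an $r$-colorable graph, then $\chi(G)\leq\psi(G)+r-2$.
\end{theorem}

This extension, which is not needed for Theorem~\ref{thm:loc}, is proved in Section~\ref{sec:gen}.

\section{Preliminaries}

All graphs are finite, and $[t]$ stands for $\{1,\ldots,t\}$. We write $N(v)$ for the set $N[v]\setminus\{v\}$. In a proper coloring $c$, the color of $v$ does not appear on $N(v)$, so that $|c(N(v))|=|c(N[v])|-1$.

Let $H$ be a graph, possibly with parallel edges. The complement $G$ of its line graph has the edges of $H$ as vertices, two of them being adjacent when they have no endpoint in common. Neighborhoods are always taken in $G$. For a vertex $y$ of $H$, the set $\delta(y)$ of edges incident to $y$ is an independent set of $G$. We assume that $H$ has at least one edge, since otherwise $G$ has no vertex.

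\section{Colorful neighborhoods}\label{sec:loc}

\subsection{Proof of Theorem~\ref{thm:loc}}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $G$ be the complement of the line graph of $H$, and let $t=\psi(G)$. It is enough to color $G$ properly with $t$ colors. Take a proper coloring $c$ such that
\begin{equation}\label{eq:local}
|c(N(f))|\leq t-1
\end{equation}
for every edge $f$ of $H$. Fix an edge $xy$ of $H$, and name the colors by positive integers so that $c(N(xy))\subseteq[t-1]$.

Give each edge $e\notin\delta(y)$ the color
$$c'(e)=\min(c(e),t).$$
This is a proper coloring of $G-\delta(y)$. Indeed, the edges receiving a color $i<t$ already had color $i$ in $c$. The edges receiving color $t$ are not in $N(xy)$ and avoid $y$, so they all contain $x$.

Now let $f\in\delta(y)$. All its neighbors lie outside $\delta(y)$. Since $c'(e)$ depends only on $c(e)$, inequality~\eqref{eq:local} gives $|c'(N(f))|\leq t-1$. Assign to $f$ any color in $[t]\setminus c'(N(f))$. As $\delta(y)$ is independent, doing so for every $f\in\delta(y)$ yields a proper coloring of $G$ with colors in $[t]$.
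\end{proof}

\subsection{Where the colorful neighborhoods are}

Theorem~\ref{thm:loc} says that every proper coloring has a closed neighborhood with at least $\chi(G)$ colors. The proof finds one at any prescribed non-isolated vertex of $H$.

\begin{proposition}
Let $G$ be the complement of the line graph of $H$, and let $c$ be a proper coloring of $G$. Every non-isolated vertex $y$ of $H$ is incident to an edge $f$ with $|c(N[f])|\geq\chi(G)$.
\end{proposition}

\begin{proof}
Set $t=\max_{f\in\delta(y)}|c(N[f])|$ and choose an edge $xy$ in $\delta(y)$. The construction above uses~\eqref{eq:local} only for edges of $\delta(y)$, for which it holds with this value of $t$. Hence $\chi(G)\leq t$.
\end{proof}

\section{Graphs with a colorable non-neighborhood}\label{sec:gen}

\subsection{Consequences of Theorem~\ref{thm:gen}}

Bruce Shepherd~\cite{Sh} calls a graph {\em near-bipartite} if deleting the neighborhood of any vertex leaves a bipartite graph, and he notes that complements of line graphs have this property. Taking $r=2$ in Theorem~\ref{thm:gen}, we get the following.

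\begin{corollary}\label{cor:near}
Every near-bipartite graph $G$ satisfies $\psi(G)=\chi(G)$.
\end{corollary}

For a hypergraph $\HH$ with nonempty edges, the Kneser graph $\KG(\HH)$ has the edges of $\HH$ as vertices, two of them being adjacent when they are disjoint.

\begin{corollary}\label{cor:hyper}
If $\HH$ has an edge of size $k\geq 2$, then $\psi(\KG(\HH))\geq\chi(\KG(\HH))-k+2$.
\end{corollary}

\begin{proof}
Color each non-neighbor of this edge by an element that it shares with the edge. This coloring is proper and uses at most $k$ colors, so Theorem~\ref{thm:gen} applies with $r=k$.
\end{proof}

When $\HH$ consists of all $k$-subsets of $[n]$, with $n\geq 2k$, the graph $\KG(\HH)$ is the usual Kneser graph $\KG(n,k)$. L\'aszl\'o Lov\'asz~\cite{Lo} proved that its chromatic number is $n-2k+2$. Corollary~\ref{cor:hyper} thus gives $\psi(\KG(n,k))\geq n-3k+4$ for $k\geq 2$, which is one more than the bound recorded in the introduction of~\cite{ST}. For $k=3$, Attias and Haviv~\cite[Theorem 1.7]{AH} do better: they show that the exact value is $n-4$.

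\subsection{Proof of Theorem~\ref{thm:gen}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $v$ be a vertex as in the statement. Since $v$ is isolated in $G-N(v)$, we can partition $V(G)\setminus N(v)$ into independent sets $A_0,\ldots,A_{r-1}$, some possibly empty. Let $t=\psi(G)$, and take a proper coloring $c$ with $|c(N(u))|\leq t-1$ for every vertex $u$. Name the colors by positive integers so that $c(N(v))\subseteq[t-1]$.

Let $u\notin A_0$. If $c(u)<t$, then $u$ keeps its color. Otherwise, $u$ is not in $N(v)$, so it belongs to some $A_i$ with $i\geq 1$, and we give it the color $t-1+i$. This colors $G-A_0$ properly with colors in $[t+r-2]$.

Now let $u\in A_0$. If $c(N(u))\subseteq[t-1]$, then the color $t$ is available for $u$. If not, then $c(N(u))$ has at most $t-2$ elements in $[t-1]$, and a color of $[t-1]$ is available for $u$. As $A_0$ is independent and $r\geq 2$, we obtain a proper coloring of $G$ with colors in $[t+r-2]$.
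\end{proof}

\section{Remarks}

Corollary~\ref{cor:near} becomes false if ``bipartite'' is relaxed to ``$3$-colorable'' in the definition of near-bipartite graphs. By~\cite{EFHKRS}, some graph with local chromatic number $3$ is not $3$-colorable. Let $G$ be a minimal induced subgraph of it that is not $3$-colorable. Then $\psi(G)\leq 3$ and $\chi(G)=4$. By minimality, $G$ has no isolated vertex, and $G-N(v)$ is therefore $3$-colorable for every vertex $v$. In particular, the bound of Theorem~\ref{thm:gen} is attained for $r=3$.

\end{document}
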